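\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mt}{\mathcal{M}}
\newcommand{\Nt}{\mathcal{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\am}{\mathfrak{a}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\cost}{cost}

\begin{document}
\title[Sharp constants for canonical embeddings]{Retractions of trees, and sharp constants for the canonical embeddings of Lipschitz-free $p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $0<p\le q\le 1$ and $\Nt\subset\Mt$ are $q$-metric spaces, then the canonical map from $\F_p(\Nt)$ into $\F_p(\Mt)$ has distortion at most $(2e)^{1/q}$, and that no smaller number can replace $2e$, even for metric spaces. The bound previously known for $p$-metric spaces, due to Albiac and Ansorena, is about $13983^{1/p}$. We also compute the optimal constant for $p$-metric spaces for an interval of exponents $p$, and for a sequence of exponents tending to $1$. For every $0<p<1$ this constant lies strictly between $2^{1/p}$ and $(2e)^{1/p}$, which answers a question of C\'uth and Raunig in the negative.
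\end{abstract}
\maketitle

\section{Introduction}\noindent
Lipschitz-free $p$-spaces, introduced by Albiac and Kalton \cite{AK}, linearize Lipschitz maps with values in $p$-Banach spaces. In particular, an inclusion $\Nt\subset\Mt$ of pointed $p$-metric spaces induces a linear contraction
\[
L[\Nt,\Mt;p]\colon\F_p(\Nt)\to\F_p(\Mt).
\]
This map is an isometry if $p=1$. Albiac, Ansorena, C\'uth and Doucha \cite{AACD} showed that it need not be one if $p<1$, and asked whether it is at least an isomorphic embedding. To discuss the matter quantitatively, for $0<p\le q\le1$ we let $\am(p,q)$ be the supremum of $\norm{L[\Nt,\Mt;p]^{-1}}$ over all inclusions of $q$-metric spaces, and we put
\[
A(p)=\am(p,p)^p.
\]

C\'uth and Raunig \cite{CR} reduced the problem to trees and, with the help of an extension theorem of B\'{\i}ma \cite{Bima}, proved that $\am(p,1)<\infty$. The general case was settled by Albiac and Ansorena \cite[Theorem 3.5]{AA}, who used Whitney covers to obtain
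\[
A(p)\le \mathbf{A}\approx 13982.56, \quad 0<p\le 1.
\]
To our knowledge this is the best estimate available. The embedding constant has since entered other quantitative results, such as the strong Schur $p$-property of free spaces \cite{AAC}.

\begin{question}\label{q:1}
What is the best universal constant $\mathbf{A}$? Does $\am(p,1)$ have a bound independent of $p$?
\end{question}

We answer both parts. Theorem~\ref{thm:universal} states that
\[
\am(p,q)\le(2e)^{1/q}
\quad\text{and}\quad
\lim_{p\to1^-}A(p)=\lim_{p\to1^-}\am(p,1)=2e.
\]
Thus the best universal constant is $2e\approx5.44$, both for $p$-metric spaces and for metric spaces. It is approached next to the exponent $p=1$, at which there is no distortion at all.

There remains the finer problem of a fixed exponent. In the list of open questions that closes \cite{CR}, C\'uth and Raunig report that millions of random examples never gave a distortion above $2^{1/p}$, and they raise the first part of the following question.

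\begin{question}\label{q:2}
Let $0<p<1$. Is $A(p)\le2$? If not, what is $A(p)$?
\end{question}

Theorem~\ref{thm:fixed} shows that $2<A(p)<2e$ for every $0<p<1$, and gives the exact values
\begin{align*}
A(p)&=\frac{2}{2-2^p} &&\text{if } \log_2\tfrac{14}{11}\le p\le\log_2\tfrac43,\\
A(p)&=2\Bigl(1+\frac1n\Bigr)^{n-1} &&\text{if } p=\log_2\tfrac{2n}{n+1},\quad n=2,3,\dots
\end{align*}
For the remaining exponents we do not determine $A(p)$ exactly. Our upper and lower bounds differ by less than $1.1\%$ when $p\ge\log_2(3/2)$, and they give the first two terms of the expansion of $A(p)$ at $p=1$.

The number $\norm{\mu}_{\F_p(\Mt)}^p$ is the cost of a branched transport problem in the sense of Gilbert \cite{Gilbert} (see \cite{BCM}), and $A(p)$ is the price of moving all the branching points into $\Nt$. We estimate this price by means of three ideas.

\begin{itemize}[leftmargin=*]
\item\textbf{Random retractions.} Removing the inner vertices of a tree at a bounded cost is a theme of Matou\v{s}ek \cite{Mat}, Gupta \cite{Gupta}, and Lee and Naor \cite{LN}. We cut the tree at a random shift of the integer levels of a quasihyperbolic distance. Randomly shifted geometric scales, and the factor $e$ that they produce, are familiar from online bidding \cite{CKNY}.
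\item\textbf{Critical binary trees.} The lower bounds come from trees whose levels contribute equally to the cost, as happens at the critical exponent of branched transport. A telescoping sum estimates all competing networks at once.
\item\textbf{An induction that uses conservation of mass.} For a fixed $p$, the retraction has to depend on the masses transported. We combine random contractions of a vertex into one of its children, which Goranci and R\"acke \cite{GR} used for unweighted trees, with two value functions whose averages are controlled at each branching.
\end{itemize}

Section~\ref{sec:ret} constructs the random retractions. Section~\ref{sec:emb} answers Question~\ref{q:1}, and Section~\ref{sec:fixed} deals with Question~\ref{q:2}.

\subsection*{Terminology}
Scalars are real, and $d$ is a $q$-metric if $d^q$ is a metric. Trees are finite. Their edges $f$ have lengths $\ell_f\ge0$, which induce a path distance $\rho$. A \emph{leaf} is a vertex of degree one, and a \emph{retraction} of a tree is a map from its vertices to its leaves that fixes each leaf. Given $0<p<1$, we always write
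\[
\gamma=2^{1-p}=1+\frac1\nu .
\]
As $p$ runs over $(0,1)$, the parameter $\nu$ increases from $1$ to $\infty$.

\section{Random retractions of trees}\label{sec:ret}\noindent
The next result takes the place of the Whitney covers used in \cite{AA}.

\begin{theorem}\label{thm:ret}
Every tree with positive lengths has a random retraction $\pi$ such that $\EE\,\rho(\pi(u),\pi(v))\le 2e\,\rho(u,v)$ for all vertices $u$ and $v$.
\end{theorem}

\begin{proof}
We may assume that some vertex $o$ is not a leaf. Regard the edges as segments. For a point $x$ of the tree, let $h(x)$ be its distance to the set of leaves, and let $n(x)$ be a nearest leaf, ties being broken by a fixed order. If $x$ is not a leaf, put
\[
\tau(x)=\int_{[o,x]}\frac{ds}{h}.
\]
Suppose that $y\in[o,x]$ and $\tau(x)-\tau(y)\le1$. Since $h$ is $1$-Lipschitz,
\[
1\ge\int_0^{\rho(x,y)}\frac{ds}{h(x)+s},
\]
that is, $\rho(x,y)\le(e-1)h(x)$. As $h(y)\le h(x)+\rho(x,y)$, we get
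\begin{equation}\label{eq:jump}
\rho(x,n(y))\le(2e-1)h(x),\qquad \rho(n(x),n(y))\le2e\,h(x).
\end{equation}

Let $U$ be uniformly distributed on $[0,1)$. Mark $o$ and all points $x$ with $\tau(x)\in U+\mathbb{Z}$. If $x$ is not a leaf, set $\pi(x)=n(y)$, where $y$ is the last marked point of $[o,x]$. If $x$ is a leaf, set $\pi(x)=x$. By the first inequality in \eqref{eq:jump}, $\pi$ is constant near each leaf. By the second one, as we move away from $o$ along an edge $[u,v]$, the value of $\pi$ changes only at marked points $x$, and by at most $2e\,h(x)$. Hence
\[
\EE\,\rho(\pi(u),\pi(v))\le\EE\sum_{\substack{x\in(u,v]\\ x\text{ marked}}}2e\,h(x)
=2e\int_{[u,v]}h\,d\tau=2e\,\rho(u,v).
\]
The triangle inequality extends this estimate to all pairs of vertices.
\end{proof}

\section{The optimal universal constant for canonical embeddings}\label{sec:emb}\noindent
Let $(\Mt,d)$ be a $p$-metric space with base point $0$. A \emph{molecule} is an element of the vector space with basis $(\delta(x))_{x\in\Mt\setminus\{0\}}$, and $\delta(0)=0$. The space $\F_p(\Mt)$ is the completion of the space of molecules under the following $p$-norm.

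\begin{theorem}[{\cite[Proposition 4.1 and Theorem 4.10]{AACD}}]\label{thm:norm}
For every molecule $\mu$, $\norm{\mu}_{\F_p(\Mt)}^p$ is the infimum of the costs $\sum_f\abs{a_f}^pd^p(x_f,y_f)$ of the finite expansions
\[
\mu=\sum_f a_f\,(\delta(x_f)-\delta(y_f)),\quad x_f,\,y_f\in\Mt,\ x_f\ne y_f.
\]
\end{theorem}

We regard an expansion as a graph whose edge $f$ carries the flow $a_f$ from $x_f$ to $y_f$. The reduction to trees below is in essence that of \cite{CR}.

\begin{lemma}\label{lem:forest}
In Theorem~\ref{thm:norm} it suffices to consider forests. If $\mu$ is supported on $\Nt$, where $0\in\Nt\subset\Mt$, then such a forest splits into edge-disjoint trees whose leaves lie in $\Nt$ and at whose other vertices the flow is conserved. For any retraction $\pi$ of one of these trees $T$,
\begin{equation}\label{eq:push}
\sum_{f\in T} a_f\,(\delta(x_f)-\delta(y_f))=\sum_{f\in T} a_f\,(\delta(\pi (x_f))-\delta(\pi (y_f))).
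\end{equation}
\end{lemma}

\begin{proof}
Adding a flow $t$ around a cycle does not change $\mu$. The cost tends to infinity with $\abs{t}$, and it is concave in $t$ on each interval where no flow on the cycle vanishes. So it is minimized when one of these flows vanishes, and we can delete that edge. Repeating this step we reach a forest, which we may assume to have nonzero flows. At a vertex outside $\Nt$ the flow is conserved, so such a vertex is not a leaf. We now cut the forest at the points of $\Nt$. When either side of \eqref{eq:push} is grouped by vertices of $T$, only the leaves contribute, and $\pi$ fixes them.
\end{proof}

Our lower bounds are expressed in terms of
\[
B(p)=\min_{n\in\mathbb{N}}\frac{2\nu}{n}\gamma^{n-1},\quad 0<p<1.
\]
Comparing consecutive terms shows that the minimum is attained at $n=\lceil\nu\rceil$. Hence $B(p)\to2e$ as $p\to1^-$. Also $B(p)>2$, because $\nu\gamma^{n-1}\ge\nu+n-1>n$.

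\begin{proposition}\label{prop:lower}
Let $0<p<1$, $p\le q\le1$ and $\theta=p/q$. Then
\[
\am(p,q)^p\ge\frac{2^{\theta-1}B(p)}{\nu\,(\gamma^{1/\theta}-1)^\theta}.
\]
In particular, $A(p)\ge B(p)$.
\end{proposition}

\begin{proof}
Take the complete binary tree with $2^k$ leaves. Place the leaves, which form level $0$, at height $0$, and place the vertices of level $j\in\{1,\dots,k\}$ at height $\gamma^{j/\theta}$. The length of an edge is the difference between the heights of its ends. Join a base point $0$ to the top vertex by an edge of length $\gamma^{k/\theta}$. Let $\Mt$ be the vertex set with the $q$-metric $d=\rho^{1/q}$, let $\Nt$ consist of $0$ and the $2^k$ original leaves, and let $\mu=\sum_{x\in\Nt}\delta(x)$. In the expansion of $\mu$ along the tree, each of the $2^{k-j}$ edges going up from level $j$ carries the flow $2^j$. Therefore
\begin{equation}\label{eq:inM}
\norm{\mu}_{\F_p(\Mt)}^p\le2^k\bigl(\gamma+(k-1)(\gamma^{1/\theta}-1)^\theta+1\bigr).
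\end{equation}

For $x$, $y\in\Nt\setminus\{0\}$ let $j(x,y)$ be the level of their lowest common ancestor, and put $j(x,0)=k$. This defines an ultrametric on $\Nt$, and $d^p(x,y)=2^\theta\gamma^{j(x,y)}$ for $x\ne y$.

Consider an expansion of $\mu$ along a forest with vertices in $\Nt$. As the coefficients of $\mu$ are positive, every component contains $0$, so the forest is a spanning tree of $\Nt$. Root it at $0$. For $x\ne0$ let $x'$ be the parent of $x$, and let $S_x$ consist of $x$ and its descendants. The flow from $x$ to $x'$ is $\abs{S_x}$. Telescoping along the path from each $z$ to $0$ gives
\begin{equation}\label{eq:tele}
k2^k=\sum_{x\ne0}\,\sum_{z\in S_x}\bigl(j(z,x')-j(z,x)\bigr).
\end{equation}
Fix $x$, and write $j=j(x,x')$ and $m=\abs{S_x}$. By the ultrametric inequality, the inner sum is at most
\[
\sum_{z\in S_x}(j-j(z,x))_+=\sum_{i=0}^{j-1}\abs{\{z\in S_x\colon j(z,x)\le i\}}
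\le\sum_{i=-\infty}^{j-1}\min\{m,2^i\}.
\]
Call the last sum $\psi(m)$. If $m=2^{j-n+1}$ with $n\in\mathbb{N}$, then $\psi(m)=nm$ and $\gamma^jm^p=\gamma^{n-1}m$, so that
\[
\psi(m)\le\frac{2\nu}{B(p)}\gamma^jm^p .
\]
The function $\psi$ is affine between these values of $m$ and constant beyond $2^j$, while $m^p$ is concave and increasing. So the inequality holds for all $m>0$. By \eqref{eq:tele} and Lemma~\ref{lem:forest},
\[
\norm{\mu}_{\F_p(\Nt)}^p\ge 2^{\theta-1}B(p)\,k2^k/\nu .
\]
We compare this with \eqref{eq:inM} and let $k\to\infty$.
\end{proof}

We can now answer Question~\ref{q:1}.

\begin{theorem}\label{thm:universal}
Let $0<p\le q\le1$. For every pointed $q$-metric space $\Mt$ and every $0\in\Nt\subset\Mt$, the map $L=L[\Nt,\Mt;p]$ is an isomorphic embedding with
\[
\norm{L^{-1}}\le(2e)^{1/q}.
\]
Moreover, $\lim_{p\to1^-}A(p)=\lim_{p\to1^-}\am(p,1)=2e$. Thus the number $2e$ is optimal, both for $q=p$ and for $q=1$.
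\end{theorem}

\begin{proof}
Let $\mu$ be a molecule supported on $\Nt$, and let $T$ be one of the trees given by Lemma~\ref{lem:forest}. Put $\ell_f=d^q(x_f,y_f)$, so that $d^q\le\rho$ on the vertices of $T$. Let $\pi$ be as in Theorem~\ref{thm:ret}. By Jensen's inequality, the expected cost of the right-hand side of \eqref{eq:push} is at most
\[
\sum_{f\in T}\abs{a_f}^p\bigl(\EE\,\rho(\pi(x_f),\pi(y_f))\bigr)^{p/q}\le(2e)^{p/q}\sum_{f\in T}\abs{a_f}^pd^p(x_f,y_f).
\]
Summing over the trees and taking the infimum over the forests, we get $\norm{\mu}_{\F_p(\Nt)}\le(2e)^{1/q}\norm{\mu}_{\F_p(\Mt)}$. The bound for $L^{-1}$ follows by density.

As $p\to1^-$ we have $B(p)\to2e$, $\nu(\gamma^{1/p}-1)\to1$ and $\nu^{1-p}\to1$. So both limits follow from this bound and Proposition~\ref{prop:lower}.
\end{proof}

\section{The optimal constant for a fixed exponent}\label{sec:fixed}\noindent
In this section $0<p<1$ and $r=1/p$. We shall see that for many exponents the trees of Proposition~\ref{prop:lower} give the exact value of $A(p)$.

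\subsection{Admissible trees}
Consider a tree that hangs from one of its leaves, the root, and whose edges have weights $w_f>0$. The \emph{children} of an edge are the edges immediately below it. We call the tree \emph{$p$-admissible} if each edge $f$ has at most two children and, whenever it has any,
\begin{equation}\label{eq:adm}
w_f^r\le\sum_{g\text{ child of }f}w_g^r.
\end{equation}
For a map $\pi$ from vertices to vertices we put
\[
\cost(\pi)=\sum_{f=\{u,v\}}w_f\,\rho(\pi(u),\pi(v)).
\]
Let $K(p)$ be the least constant such that every $p$-admissible tree has a retraction of cost at most $K(p)\sum_fw_f\ell_f$.

\begin{lemma}\label{lem:K}
The function $K$ is nondecreasing, and $A(p)\le K(p)$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:adm} becomes weaker as $p$ grows, which gives the first assertion. Take a tree from Lemma~\ref{lem:forest}, root it at a leaf, and put $w_f=\abs{a_f}^p$ and $\ell_f=d^p(x_f,y_f)$. Conservation of the flow gives \eqref{eq:adm}. As long as some edge has more than two children, hang two of them, $g$ and $g'$, from a new edge of length zero and weight $(w_g^r+w_{g'}^r)^p$, which carries their combined flow. We end with a $p$-admissible tree on which the flow is conserved and $\abs{a_f}^p\le w_f$, and $\sum_f w_f\ell_f$ has not changed. For any retraction $\pi$ of this tree, the right-hand side of \eqref{eq:push} is an expansion in $\Nt$ of the same molecule, with cost at most $\cost(\pi)$.
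\end{proof}

\subsection{Two value functions}
Given an edge $f$, let $v_f$ be its upper end, $T_f$ the tree formed by $f$ and its descendants, and $\Lambda_f$ the set of leaves of $T_f$ other than $v_f$. Put $H_f=w_f\,\rho(v_f,\Lambda_f)$.

An \emph{inner map} sends the vertices of $T_f$ into $\Lambda_f$ and fixes $\Lambda_f$. An \emph{outer map} $\pi$ sends them into $\Lambda_f\cup\{v_f\}$ and fixes this set. For an outer map, $W(\pi)$ denotes the total weight of the edges with exactly one end sent to $v_f$. For $y\ge0$ and $z\ge1$ we define
\begin{align*}
G_f(y)&=\min\{\cost(\pi)+yw_f\,\rho(v_f,\pi(v_f))\colon\pi\text{ inner}\},\\
F_f(z)&=\min\{\EE\cost(\pi)\colon\pi\text{ a random outer map},\ \EE\,W(\pi)\le zw_f\}.
\end{align*}
When $f$ has children $f_i$, we abbreviate the subscript $f_i$ to $i$.

\begin{lemma}\label{lem:rules}
The following statements hold.
\begin{enumerate}[label=\textup{(V.\arabic*)},leftmargin=*]
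\item\label{V1} $F_f$ is convex and nonincreasing, $G_f$ is concave, $G_f(y)-yH_f$ is nondecreasing, and $F_f(1)\le G_f(1)$.
\item\label{V2} $G_f(y)\le F_f(z)+(y+z)H_f$.
\item\label{V3} If $\ell_f$ is raised from $0$ to $\ell$, then $F_f(z)$ and $G_f(y)$ grow by at most $zw_f\ell$ and $yw_f\ell$, respectively.
\item\label{V4} If $\ell_f=0$ and $f$ has one child, of weight $\tau w_f$ with $\tau\ge1$, then $F_f(\tau z)\le F_1(z)$ and $G_f(\tau y)\le G_1(y)$.
\item\label{V5} If $\ell_f=0$, $w_f=1$ and $f$ has two children, then
\begin{align*}
F_f(w_1z_1+w_2z_2)&\le F_1(z_1)+F_2(z_2),\\
G_f(y)&\le G_1\bigl((y+w_2z)/w_1\bigr)+F_2(z),
\end{align*}
and the same holds with the children interchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Random outer maps can be mixed, and $G_f$ is a minimum of affine functions with slopes at least $H_f$. Redefining an inner map so that it fixes $v_f$ gives an outer map with $W=w_f$, and adds at most $w_f\rho(v_f,\pi(v_f))$ to the cost. This proves \ref{V1}.

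Replacing the value $v_f$ of an outer map $\pi$ by a vertex $x$ adds at most $W(\pi)\rho(v_f,x)$ to its cost. Choosing for $x$ a nearest point of $\Lambda_f$ gives \ref{V2}. Property \ref{V3} holds because only the distances to $v_f$ change.

For \ref{V4} and the first part of \ref{V5}, we glue maps for the children and give both ends of $f$ the same image. For the second part of \ref{V5}, let $v$ be the lower end of $f$. Take an inner map $\pi_1$ for $f_1$ and a random outer map $\pi_2$ for $f_2$, replace the value $v$ of $\pi_2$ by $\pi_1(v)$, and send $v_f$ to $\pi_1(v)$.
\end{proof}

A \emph{profile} consists of numbers $0<\alpha\le1$ and $P>0$ and a continuous function $z\colon[0,1-\alpha]\to[1,\infty)$. Given a profile, we put
\begin{gather*}
y(t)=1+\frac{2Pt}{\alpha^2},\qquad
R=\int_0^{1-\alpha}z+\int_0^\alpha y=\int_0^{1-\alpha}z+\alpha+P,\\
J_f=\int_0^{1-\alpha}F_f(z(t))\,dt+\int_0^\alpha G_f(y(t))\,dt.
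\end{gather*}

\begin{lemma}\label{lem:induction}
Fix a profile and $\tau_0>1$. Let $\Gamma$ be a set of pairs $w_1\ge w_2>0$ with $w_1^r+w_2^r\le1$, on which $w_2/w_1$ takes every value in $(0,1]$. Suppose that $J_f\le\sum_iJ_i$ whenever $\ell_f=0$, $w_f=1$, and either
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $f$ has one child, of weight $\tau\in[1,\tau_0]$, or
\item $f$ has two children, with weights $(w_1,w_2)\in\Gamma$.
\end{enumerate}
Then $K(p)\le R$.
\end{lemma}

\begin{proof}
Take a $p$-admissible tree. If an edge $f$ has two children, their weights can be written as $\tilde w\cdot(w_1,w_2)$ with $(w_1,w_2)\in\Gamma$. If it has one child, let $\tilde w$ be its weight. In both cases $\tilde w\ge w_f$ by \eqref{eq:adm}. Between $f$ and its children we insert a chain of edges of length zero whose weights increase from $w_f$ to $\tilde w$ by factors not exceeding $\tau_0$. A retraction of the new tree restricts to a retraction of the old one of no greater cost. So we may assume that, up to scaling, every edge with children has weights as in (a) or (b).

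If $f$ has no children and $\ell_f=0$, then $J_f=0$. By \ref{V3} and the hypothesis, $J_f\le Rw_f\ell_f+\sum_iJ_i$ for every edge. Hence $J_f\le R\sum_gw_g\ell_g$ for the edge $f$ at the root. The outer maps for this edge are the retractions of the tree, and by \ref{V1} their least cost is at most $F_f(z)$ and $G_f(y)$ for all $y$, $z\ge1$. So it is at most $J_f$.
\end{proof}

The next lemma controls the second summand of $J_f$ at a branching.

\begin{lemma}\label{lem:inner}
Fix a profile. Suppose that $\ell_f=0$, $w_f=1$, and $f$ has two children with $w_1$, $w_2\le1$. Let $a$, $b>0$ with $a+b=1$, put $t_1=\alpha a$ and $t_2=\alpha b$, and let $\xi_1$, $\xi_2\ge1$ be bounded random variables. If the numbers
\begin{align*}
X_1&=Pw_1-t_2(1-w_1+w_2\EE\xi_2),\\
X_2&=Pw_2-t_1(1-w_2+w_1\EE\xi_1)
\end{align*}
satisfy $X_1+X_2=P$, $X_1\ge b^2P$ and $X_2\ge a^2P$, then
\[
\int_0^\alpha G_f(y)\le\sum_{i=1}^2\Bigl(\int_0^\alpha G_i(y)+t_i\,\EE F_i(\xi_i)-t_i\,G_i(1)\Bigr).
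\]
\end{lemma}

\begin{proof}
As an interval $I_2$ of length $t_1$ slides through $[0,\alpha]$, the integral $\int_{I_2}(y-1)$ runs from $a^2P$ to $(1-b^2)P$. So we can choose $I_2$, with complement $I_1$, so that $\int_{I_i}(y-1)=X_i$ for $i=1$, $2$.

Let $\sigma_1$ be the sum of an atom of mass $t_1$ at $1$ and the distribution of $(y(t)+w_2\xi_2)/w_1$, where $t$ runs over $I_1$ with Lebesgue measure, independently of $\xi_2$. Define $\sigma_2$ symmetrically. By \ref{V5},
\[
\int_0^\alpha G_f(y)\le\sum_{i=1}^2\Bigl(\int G_i\,d\sigma_i+t_i\,\EE F_i(\xi_i)-t_i\,G_i(1)\Bigr).
\]
The measure $\sigma_i$ has mass $\alpha$, and $\int(x-1)\,d\sigma_i(x)=P$ by the definition of $X_i$. Since $w_i\le1$, it is carried by $[1,\infty)$, and on $(1,\infty)$ it has density at most $\alpha^2/(2P)$, which is the density of the distribution of $y$.

Let $l$ be the affine function that agrees with $G_i$ at $1$ and $y(\alpha)$. Then $\int l\,d\sigma_i=\int_0^\alpha l(y)$. By concavity, $G_i-l$ is nonnegative on $[1,y(\alpha)]$ and nonpositive beyond, and it vanishes at $1$. The density bound therefore gives $\int(G_i-l)\,d\sigma_i\le\int_0^\alpha(G_i-l)(y)$. Hence $\int G_i\,d\sigma_i\le\int_0^\alpha G_i(y)$.
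\end{proof}

In both applications of this lemma we shall have a parameter $u\in[0,1)$, and we shall write
\[
a=\frac{1-u}{2},\quad b=\frac{1+u}2,\quad w=w_1+w_2,\quad s=w_1-w_2.
\]
In both, the weights will satisfy
\begin{equation}\label{eq:M}
\nu w+us=\nu+1.
\end{equation}

\subsection{An interval of exponents}
Our first profile involves only the functions $G_f$.

\begin{proposition}\label{prop:small}
If $7/4\le\nu\le2$, then $K(p)\le\nu+1$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:induction} with $\alpha=1$ and $P=\nu$, so that $R=\nu+1$. Case (a) follows from \ref{V4}, since $G_1$ is nondecreasing.

Put $k=1/(4\nu)\in[1/8,1/7]$, so that $\gamma=1+4k$. For $s\in[0,1)$ let $u=(1+3s)/4$, and define $w$ by \eqref{eq:M}. This gives the curve $\Gamma$ of pairs with
\[
2w_1=\gamma+(1-k)s-3ks^2,\qquad 2w_2=(1-s)(\gamma+3ks),
\]
along which $w_2/w_1$ goes from $1$ to $0$. The function $\Phi(s)=w_1^r+w_2^r$ equals $1$ at $s=0$ and at $s=1$. If $\eta=k(1+6s)$, then $\Phi'$ has the sign of
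\[
\chi=(r-1)\log\frac{w_1}{w_2}+\log\frac{1-\eta}{1+\eta}.
\]
So, to prove that $\Phi\le1$ it suffices to prove that $\chi'\ge0$. This amounts to
\[
r-1\ge Q:=6k\cdot\frac{2w_2}{1-\eta^2}\cdot\frac{2w_1}{\gamma+3ks^2}.
\]
Since $1-\eta\ge(1-k)(1-s)$, the first fraction is at most $\gamma/(1-k^2)$. Maximizing $(1-k)s-6ks^2$ shows that the second is at most $1+(1-k)^2/(24k\gamma)$. Hence
\[
Q\le\frac{6k(1+4k)}{1-k^2}+\frac15 .
\]
At $k=1/8$ the right-hand side is less than $1.35$, while $r-1>1.4$. On $[1/8,1/7]$ its derivative $6(1+8k+k^2)/(1-k^2)^2$ is less than $14$, while $dr/dk=4r^2/(\gamma\log2)>21$. So $Q\le r-1$.

For case (b) we use Lemma~\ref{lem:inner} with $\xi_1=\xi_2=1$. By \eqref{eq:M} and the identity $u-s=2a/3$,
\begin{align*}
X_1&=\nu w_1-b(1-s)=b\nu-(\nu+1)a/3,\\
X_2&=\nu w_2-a(1+s)=a\nu+(\nu+1)a/3.
\end{align*}
Thus $X_1+X_2=\nu$ and $X_2\ge a^2\nu$. Also $X_1\ge b^2\nu$, because $b\ge5/8\ge\gamma/3$. As $F_i(1)\le G_i(1)$, we conclude that $J_f\le J_1+J_2$.
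\end{proof}

\subsection{Exponents close to one}
In this subsection $\nu\ge3$, so that $\gamma\le4/3$ and $1<r<2$. Put $c=\log\gamma$ and $\lambda=\gamma^{\nu-1}$, and note that $\nu c<1<(\nu+1)c$. We use the profile
\[
\alpha=2c,\qquad P=\lambda+\log\lambda,\qquad z(t)=\max\{\gamma,\lambda e^{-t}\}.
\]
The last formula defines $z$ for all $t\ge0$, and $z(t)=\gamma$ for $t\ge1-\alpha$. Direct integration gives
\begin{equation}\label{eq:means}
\int_0^{1-\alpha}z=\lambda-(\nu+1)c,\qquad\int_0^\alpha y=\lambda+(\nu+1)c .
\end{equation}
Hence $R=2\lambda$ and $m:=\int_0^{1-\alpha}(z-1)=\lambda-1-\log\lambda$. We need two more lemmas. The first one controls the functions $F_f$, and the second one provides the set $\Gamma$.

\begin{lemma}\label{lem:outer}
Let $t_0\ge0$, and let $\zeta$ be a measurable function on $[0,1-\alpha+t_0]$ with $1\le\zeta\le z$ and $\int(\zeta-1)\ge m$. Then, for every edge $f$,
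\[
\int_0^{1-\alpha+t_0}F_f(\zeta)-t_0\,G_f(1)\le\int_0^{1-\alpha}F_f(z).
\]
\end{lemma}

\begin{proof}
Let $l$ be the affine function that agrees with $F_f$ at $1$ and $\gamma$. It is nonincreasing, so $\int l(\zeta)\le\int_0^{1-\alpha}l(z)+t_0F_f(1)$. By convexity, $F_f-l$ is nonpositive on $[1,\gamma]$, and it is nonnegative and nondecreasing on $[\gamma,\infty)$. Hence $(F_f-l)(\zeta(t))\le(F_f-l)(z(t))$, and the right-hand side vanishes for $t\ge1-\alpha$. We integrate, add the two estimates, and use $F_f(1)\le G_f(1)$.
\end{proof}

\begin{lemma}\label{lem:curve}
For every $\varrho\in(0,1]$ there are $u\in[0,1)$ and $w_1$, $w_2>0$ such that $w_2/w_1=\varrho$, $w_1^r+w_2^r\le1$, identity \eqref{eq:M} holds and, with $\kappa_1=\gamma^{-2a}$ and $\kappa_2=\gamma^{-2b}$,
\begin{equation}\label{eq:S}
w_1\kappa_1+w_2\kappa_2=1,\qquad w_1\kappa_1\ge b,\qquad aw_1\le bw_2 .
\end{equation}
\end{lemma}

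\begin{proof}
Let $(X,Y)$ be uniformly distributed on the triangle with vertices $(0,0)$, $(1,0)$ and $(0,1)$, and put $\Theta(u)=\EE\,e^{c(X+uY)}$. Integration gives
\begin{equation}\label{eq:divided}
\gamma^u-1-\frac u\nu=\frac{c^2}{2}u(u-1)\Theta(u).
\end{equation}
The function $\log\Theta$ is convex, and its derivative is at most $c$. Since $\EE Y=1/3$ and $\EE\,Y(X-Y)=-1/12$, its derivative at $-1$ is
\[
c\,\frac{\EE\,Ye^{c(X-Y)}}{\EE\cosh (c(X-Y))}\ge c\,\frac{1/3-c/12}{\cosh c}\ge0.29\,c .
\]
Therefore $\omega:=\Theta(u)/\Theta(-u)$ satisfies
\begin{equation}\label{eq:omega}
e^{0.58cu}\le\omega\le\gamma^{2u},\quad 0\le u\le1.
\end{equation}
By continuity there is $u\in[0,1)$ with $\omega a/b=\varrho$. Define $w_1$ and $w_2$ by $w_2/w_1=\varrho$ and the identity in \eqref{eq:S}. The two inequalities in \eqref{eq:S} follow from \eqref{eq:omega}. Adding $w_1$ times \eqref{eq:divided} at $u$ to $w_2$ times \eqref{eq:divided} at $-u$, we get $\gamma-w-us/\nu=0$, which is \eqref{eq:M}.

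It remains to bound $w_1^r+w_2^r$. Put $\sigma=s/w$ and $\Psi(x)=\sum_{j\ge0}\binom{r}{2j}x^j$. By \eqref{eq:M},
\begin{equation}\label{eq:normw}
w_1^r+w_2^r=(w/\gamma)^r\,\Psi(\sigma^2)=(1+u\sigma/\nu)^{-r}\,\Psi(\sigma^2).
\end{equation}
Since $1<r<2$, the coefficients of $\Psi$ are nonnegative, and the function $D(x)=(1+x/\nu)^r-\Psi(x)$ satisfies $D'''\le0$ on $[0,1)$. Besides, $D(0)=D(1)=0$. So $D(x)/x=\int_0^1D'(tx)\,dt$ is concave, and $D(x)\ge D'(0)x(1-x)$. If $\beta=\max\{0,\nu(r-1)/2-1\}$, then $D'(0)\ge-r\beta/\nu$, whence
\[
\Psi(x)\le\Bigl(1+\frac x\nu\Bigr)^r+\frac{r\beta}{\nu}x(1-x)\le\Bigl(1+\frac{x+\beta x(1-x)}{\nu}\Bigr)^r .
\]
By \eqref{eq:normw}, it suffices to prove that $u-\sigma\ge\beta\sigma(1-\sigma^2)$. From the identity $\frac{1+u}{1-u}=\omega\frac{1+\sigma}{1-\sigma}$ we obtain
\[
u-\sigma=\frac{(\omega-1)(1-\sigma^2)}{\omega+1+(\omega-1)\sigma}\ge\frac{1-\omega^{-1}}{2}(1-\sigma^2)\ge0 .
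\]
The number $\nu(r-1)$ decreases with $p$, since its reciprocal equals $\log2\int_0^1p\,2^{(1-p)t}\,dt$. It is less than $2.13$ at $\nu=3$, and less than $2$ at $\nu=7/2$. So $\beta=0$ if $\nu\ge7/2$, and we are done in this case. If $3\le\nu\le7/2$, then $\beta\le0.065$ and $c\ge1/4$. By \eqref{eq:omega} and $u\ge\sigma$,
\[
\frac{1-\omega^{-1}}2\ge\frac{1-e^{-0.145\sigma}}2\ge\frac{1-e^{-0.145}}{2}\,\sigma\ge0.067\,\sigma\ge\beta\sigma.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:large}
If $\nu\ge3$, then $K(p)\le2\gamma^{\nu-1}$.
\end{proposition}

\begin{proof}
We check the two cases of Lemma~\ref{lem:induction}.

(a) Let the child have weight $\tau=e^{t_0}$. Since $(\nu+1)c>1$, we can choose $\tau_0>1$ so that, whenever $1\le\tau\le\tau_0$,
\[
t_0\le c\quad\text{and}\quad\Delta:=(\nu+1)c\,(1-\tau^{-1})-t_0\ge0 .
\]
Define $\zeta(t)=\lambda e^{-t}$ for $t\in[0,t_0]$, and $\zeta(t+t_0)=z(t)/\tau$ for $t\in[0,1-\alpha]$. Then $1\le\zeta\le z$, and $\int(\zeta-1)=m+\Delta$ by \eqref{eq:means}. By \ref{V4} and \ref{V1}, $F_f(z(t))\le F_1(\zeta(t+t_0))$ and
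\[
G_f(y)\le G_1(y/\tau)\le G_1(y)-(1-\tau^{-1})yH_1 .
\]
We use the last estimate on $(t_0,\alpha]$. On $[0,t_0]$ we instead bound $G_1(y/\tau)$ by \ref{V2}, and add the nonnegative quantity $G_1(y)-G_1(1)-(y-1)H_1$. This gives
\[
G_f(y)\le G_1(y)-(1-\tau^{-1})yH_1+F_1(\zeta)-G_1(1)+(1+\zeta)H_1 .
\]
Integrating, and using \eqref{eq:means} and then Lemma~\ref{lem:outer}, we obtain
\[
J_f\le\int_0^{1-\alpha+t_0}F_1(\zeta)-t_0\,G_1(1)+\int_0^\alpha G_1(y)-\Delta H_1\le J_1 .
\]

(b) Let $\Gamma$ consist of the pairs given by Lemma~\ref{lem:curve}. We apply Lemma~\ref{lem:inner}, in which now $t_1=(1-u)c$, $t_2=(1+u)c$ and $e^{-t_i}=\kappa_i$. Let $\xi_i=\lambda e^{-t}$, with $t$ uniformly distributed on $[0,t_i]$. Then $\xi_i\ge\lambda\gamma^{-2}\ge1$ and $t_i\EE\xi_i=\lambda(1-\kappa_i)$. Consequently,
\begin{align*}
X_1&=\lambda\bigl[w_1-w_2(1-\kappa_2)\bigr]+\log\lambda\,\Bigl[w_1-\frac{2b(1-w_1)}{\nu-1}\Bigr],\\
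X_2&=\lambda\bigl[w_2-w_1(1-\kappa_1)\bigr]+\log\lambda\,\Bigl[w_2-\frac{2a(1-w_2)}{\nu-1}\Bigr].
\end{align*}
The first brackets add up to $1$ by \eqref{eq:S}, and so do the second brackets by \eqref{eq:M}. Thus $X_1+X_2=P$. By \eqref{eq:S} we also have $w_1\ge b$, $w_2\ge aw\ge a$ and
\begin{gather*}
w_2(1-\kappa_2)\le a(\gamma^{2b}-1)\le ab(\gamma^2-1)\le ab,\\
w_1(1-\kappa_1)\le2caw_1\le bw_2 .
\end{gather*}
As $\nu\ge3$, it follows that both brackets in $X_1$ are at least $b^2$, and both brackets in $X_2$ are at least $a^2$. So the hypotheses of Lemma~\ref{lem:inner} hold.

Next we split $z$ on $[0,1-\alpha]$ as $z=w_1z_1+w_2z_2$, where
\[
z_2=\max\{1,\kappa_2z\},\qquad z_1=(z-w_2z_2)/w_1 .
\]
By \eqref{eq:S}, $z_1\le\kappa_1z$. If $z_2>1$, then $z_1=\kappa_1z\ge z_2>1$. If $z_2=1$, then $z_1\ge1$ because $z\ge\gamma\ge w$. Define $\zeta_i(t)=\lambda e^{-t}$ for $t\in[0,t_i)$, and $\zeta_i(t+t_i)=z_i(t)$ for $t\in[0,1-\alpha]$. Then $1\le\zeta_i\le z$. By \ref{V5} and Lemma~\ref{lem:inner},
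\begin{equation}\label{eq:last}
J_f\le\sum_{i=1}^2\Bigl(\int_0^{1-\alpha+t_i}F_i(\zeta_i)-t_i\,G_i(1)+\int_0^\alpha G_i(y)\Bigr).
\end{equation}
Since $\kappa_2\gamma\le1$, we have $\zeta_2(t)=\max\{1,\lambda e^{-t}\}$. The domain of this function has length at least $1-c\ge\log\lambda$, so $\int(\zeta_2-1)=m$. By \eqref{eq:S}, \eqref{eq:means} and \eqref{eq:M},
\begin{align*}
\sum_{i=1}^2w_i\int(\zeta_i-1)&=\lambda(w-1)+\lambda-(\nu+1)c-(1-2c)w-c(w-us)\\
&=w(\lambda-1+c)-c(\nu+1-us)=wm .
\end{align*}
Hence $\int(\zeta_1-1)=m$ as well. Lemma~\ref{lem:outer} now turns \eqref{eq:last} into $J_f\le J_1+J_2$.
\end{proof}

\subsection{The answer to Question~\ref{q:2}}
We finish by putting the upper and lower bounds together.

\begin{theorem}\label{thm:fixed}
Let $0<p<1$, and let $A(p)^{1/p}$ be the optimal bound for $\norm{L[\Nt,\Mt;p]^{-1}}$ over all inclusions of pointed $p$-metric spaces.
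\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\log_2(14/11)\le p\le\log_2(4/3)$, then $A(p)=2/(2-2^p)$.
\item If $p=\log_2(2n/(n+1))$ for an integer $n\ge2$, then
\[
A(p)=2(1+1/n)^{n-1}.
\]
\item If $p\ge\log_2(3/2)$, then
\[
B(p)\le A(p)\le2\gamma^{\nu-1}\le e^{(\log\gamma)^2/8}B(p)<1.011\,B(p).
\]
In particular, as $p\to1^-$,
\[
A(p)=2e-3e\log(2)\,(1-p)+O((1-p)^2).
\]
\item For every $p$ we have $2<B(p)\le A(p)<2e$. Moreover, $A(p)\le11/4$ if $p\le\log_2(14/11)$, and $A(p)\le32/9$ if $p\le\log_2(3/2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $p=\log_2(2\nu/(\nu+1))$, and $B(p)\le A(p)\le K(p)$ by Proposition~\ref{prop:lower} and Lemma~\ref{lem:K}.

If $7/4\le\nu\le2$, then $B(p)=\nu+1=2/(2-2^p)$. So Proposition~\ref{prop:small} gives (i), and also the case $n=2$ of (ii). If $\nu=n\ge3$, then $B(p)=2\gamma^{n-1}$, and Proposition~\ref{prop:large} gives the rest of (ii).

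Let $\nu\ge3$, $x=\lceil\nu\rceil-\nu$ and $c=\log\gamma=(1-p)\log2$. Then
\[
\log\frac{2\gamma^{\nu-1}}{B(p)}=\log(1-x+xe^c)-xc\le\frac{c^2}8 .
\]
Indeed, for fixed $x\in[0,1]$ the middle expression and its derivative in $c$ vanish at $c=0$, and its second derivative is at most $1/4$. Since
\[
(\nu-1)c=\frac{c}{e^c-1}-c=1-\frac{3c}2+O(c^2),
\]
Proposition~\ref{prop:large} yields (iii).

Finally, $2\gamma^{\nu-1}<2e$ for all $\nu$. So (iv) follows from the monotonicity of $K$ and Propositions~\ref{prop:small} and~\ref{prop:large}.
\end{proof}

\end{document}
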